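# Sums become log-concave after a dimension-free number of steps: rare-event simulation in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be a sum of independent random vectors in $\mathbb R^d$ whose densities are smooth, not necessarily log-concave, and satisfy a Poincaré inequality that is stable under tilting. Let $\kappa$ be the associated condition number. We prove that $S_n$ is strongly log-concave once $n>3\kappa$, whatever the dimension. For iid summands and $n\ge18\kappa$, we obtain unbiased estimators, with relative variance at most 1, of the density of $S_n$ at any point and of $P(S_n\in K)$ for any convex set $K$. They use a number of Gaussian subproblems that is polynomial in $n$ and $d$ and independent of the rarity of the event. The threshold $n\asymp\kappa$ is optimal: below it, log-concavity can fail, and estimation can require $\exp(d^{\Omega(1)})$ membership queries.

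## 1. Introduction

Let $S_n=X_1+\dots+X_n$ have density $f_n$. A basic problem of rare-event simulation is to estimate $f_n(s)$ or $P(S_n\in K)$ to small relative error, however small these quantities are.

### Previous results

*Fixed dimension.* Exponential tilting is logarithmically efficient for convex sets (Sadowsky and Bucklew [23]). State-dependent tilting has bounded relative error for smooth convex sets (Blanchet, Leder and Glynn [5]). Dey, Juneja and Agarwal [9] obtained vanishing relative error, at a cost independent of $n$, for densities and orthant-like sets. They left more general sets open.

*Growing dimension.* Bai, Dieker and Lam [1] showed that the relative error of exponential tilting can grow like a polynomial whose degree depends on $d$. The best general bound on the relative error of the saddle-point approximation is of order $d^2/n$ (Katsevich [14]). For Gaussian inputs and events with smooth boundary, Wang, Katsevich and Tong [24] give importance sampling bounds with polynomial dependence on $d$. For log-concave summands, log-concave integration algorithms apply [20]. None of these results gives a polynomial-time method for non-log-concave summands and general convex sets.

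*Log-concavity of sums.* For $d=1$ and perturbed strongly convex potentials, $f_n$ is strongly log-concave for large $n$. This follows from the local Cramér theorem of Grunewald, Otto, Villani and Westdickenberg [11] and Menz and Otto [21]. Uniform Poincaré inequalities for the summands given their sum are due to Landim, Panizo and Yau [16] and Caputo [7]. These works also treat $d=1$, and they use local central limit theorems. Such theorems fail in high dimension: for a non-Gaussian product law with $n$ fixed and $d\to\infty$, the total variation distance from $S_n$ to the matching Gaussian tends to 1.

### New results

Write $C_P(\nu)$ for the best constant in $\operatorname{Var}_\nu f\le C_P\,E_\nu|\nabla f|^2$.

**Definition.** A probability density $e^{-U}$, with $U\in C^\infty(\mathbb R^d)$, is *$(L,\rho)$-regular* if:

1. $\|\nabla^2U\|\le L$ everywhere;
2. for every $t\ge0$ and every smooth $V$ with $\|\nabla^2V-t\,\mathrm{Id}\|\le\rho$ everywhere, $e^{-U-V}$ is integrable and its normalization has $C_P\le1/\rho$.

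Its *condition number* is $\kappa=L/\rho$. Lemma 6 shows that $\kappa\ge1$.

Linear $V$ give the usual exponential tilts. By Proposition 7, the following laws are regular, with $\kappa$ independent of $d$:

- smooth bounded or Lipschitz perturbations of smooth strongly convex potentials;
- Gaussian location mixtures with bounded means;
- products of any number of these laws, and weak couplings of such products.

Moreover, given condition 1, regularity for some $\rho>0$ is *necessary* for any convolution power to be strongly log-concave.

**Theorem 1 (dimension-free log-concavity).** Let $X_1,\dots,X_n\in\mathbb R^d$ be independent and $(L,\rho)$-regular. Suppose $n>3\kappa$, and put $\lambda=\rho-3L/n$.

(a) For every $s$, the law of $(X_1,\dots,X_n)$ given $S_n=s$ has $C_P\le1/\lambda$.

(b) Everywhere on $\mathbb R^d$,
$$\frac{\lambda}{n}\,\mathrm{Id}\preceq-\nabla^2\log f_n\preceq\frac Ln\,\mathrm{Id}.$$

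(c) For every convex $K$ with nonempty interior, the law of $(X_1,\dots,X_n)$ given $S_n\in K$ has $C_P\le\lambda^{-1}\big(1+(1+L/\lambda)^2\big)$.

Now let the summands be iid. Put $\Lambda(\theta)=\log Ee^{\theta\cdot X_1}$, and let $I$ be its Legendre transform. We treat two problems together:

- $K$ is closed and convex with nonempty interior, and $p=P(S_n\in K)$;
- $K=\{s\}$, and $p=f_n(s)$.

The *dominating point* $a$ is the minimizer of $I$ on $K/n$. Let $\pi$ be the law of $(X_1,\dots,X_n)$ given $S_n\in K$. This is the zero-variance importance sampling law.

We use real arithmetic. A *Gaussian call* samples a specified isotropic Gaussian on $\mathbb R^d$ conditioned on $K$, or returns its mass on $K$. When $K=\{s\}$, "mass" means density and both operations are explicit. A *step* consists of one Gaussian call, $O(n)$ evaluations of $U$ and $\nabla U$, and $O(nd)$ other operations.

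**Theorem 2 (bounded relative error in polynomial time).** Let the $X_i$ be iid and $(L,\rho)$-regular, with $n\ge18\kappa$. Suppose we are given $b$ with $|b-a|\le3\kappa\sqrt{d/\rho}$. There is an algorithm that takes $O(\kappa^{16}(nd)^3)$ expected steps and outputs $Z>0$ and $\xi\in(\mathbb R^d)^n$ such that
$$EZ=p,\qquad \operatorname{Var}Z\le p^2,\qquad E[Z\varphi(\xi)]=p\,\pi(\varphi)\quad\text{for all }\varphi\ge0.$$
A further $O(\kappa^3nd\log(2/\varepsilon))$ expected steps give a sample within total variation distance $\varepsilon$ of $\pi$. All implied constants are absolute.

For densities, take $b=s/n$. The algorithm is then fully explicit, and its cost bound is uniform in $s$. For probabilities, the next result removes the need for $b$ and for exact Gaussian calls.

**Corollary 3.** Let the summands and $n$ be as in Theorem 2.

(a) Starting from $EX_1$, a valid $b$ can be found with $O(\kappa\log(2+\log(1/p)))$ gradient evaluations and approximate projections onto $K/n$.

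(b) Scale so that $\rho=1$. Suppose $K$ is given by a membership oracle and known balls $B(z,r)\subset K\subset B(0,R)$. Then $p$ can be estimated within a factor $1\pm\varepsilon$, with probability $3/4$, in time polynomial in $n$, $d$, $1/\varepsilon$ and $\log(2+R+1/r+|\nabla U(0)|)$.

(c) For a union of $J$ convex sets, $J^2$ runs of the algorithm give an unbiased estimator with relative variance at most 2.

The threshold in Theorems 1 and 2 is optimal up to an absolute constant.

**Theorem 4 (sharpness).** There is an absolute constant $C$ such that the following hold for every $n\ge2$.

(a) Some regular law with $\kappa\le Cn$ has $f_n$ not log-concave.

(b) There is $c_n>0$ such that, for infinitely many $d$, some regular law on $\mathbb R^d$ with $\kappa\le Cn$ has the following property. Any randomized algorithm that estimates $P(S_n\in K)$ within a factor 2, with probability $2/3$, for all convex bodies $K$ needs $2^{c_nd^{1/3}}$ membership queries. This holds even with known balls of radii $r=1/d$ and $R=O_n(\sqrt d)$.

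To my knowledge, Theorems 1, 2 and 4 are new. Theorem 2 is a complexity result, and its exponents are not optimized. Regular laws are sub-Gaussian, so the class does not contain all the laws treated in [9] or [14]. In fixed dimension, a separate argument answers the question left open in [9] for all convex sets, under that paper's distributional assumptions.

**Theorem 5.** Fix $d$. Suppose $\Lambda$ is finite near $0$ and $\int|t|^\alpha|Ee^{it\cdot X_1}|^\gamma dt<\infty$ for some $\alpha,\gamma>0$. Let $A$ be closed and convex with nonempty interior, with dominating point $a=\nabla\Lambda(\theta)$, where $\theta$ is interior to the domain of $\Lambda$. For large $n$, $P(S_n\in nA)$ has an unbiased estimator with relative variance $O(1/n)$. In coordinates where $\nabla^2\Lambda(\theta)=\mathrm{Id}$, it uses three Gaussian calls and $O(1)$ complex evaluations of the moment generating function.

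## 2. Preliminaries

Write $Q[v]=v^{\mathsf T}Qv$. For a smooth probability density $e^{-\Phi}$ on a Euclidean space, let $\mathcal L=\Delta-\nabla\Phi\cdot\nabla$. Facts (F1)–(F3) are standard [2].

**(F1)** For $g\in C_c^\infty$, Bochner's identity holds:
$$E(\mathcal Lg)^2=E\big(\|\nabla^2g\|_{HS}^2+\nabla^2\Phi[\nabla g]\big).$$
Moreover, $C_P\le1/\lambda$ if and only if this quantity is at least $\lambda E|\nabla g|^2$ for all such $g$. When $\nabla^2\Phi$ is bounded and the tails are Gaussian, a cutoff argument extends the identity and the inequality to $g$ plus a linear function.

**(F2)** The functions $\mathcal Lg$, $g\in C_c^\infty$, are dense among mean-zero functions in $L^2$.

**(F3)** An $\alpha$-strongly log-concave law on a convex set has $C_P\le1/\alpha$ and satisfies $\operatorname{Ent}f^2\le(2/\alpha)E|\nabla f|^2$. For 1-Lipschitz $f$, it satisfies $P(f-Ef\ge r)\le e^{-\alpha r^2/2}$.

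**(F4)** ([15, Theorem 1.1]; see also [8].) If $X$ has any law $\nu$ and $\zeta$ is an independent standard Gaussian, then
$$\operatorname{Var}E[f(X)\mid X+\sqrt h\,\zeta]\le(1+h/C_P(\nu))^{-1}\operatorname{Var}f(X).$$

A regular density satisfies
$$e^{-U(x)}\le C_Ue^{-\rho|x|^2/2}.\tag{1}$$
Indeed, $\Phi=U-\rho|x|^2/2$ has $\nabla^2\Phi\preceq L\,\mathrm{Id}$, so $\infty>\int e^{-\Phi}\ge e^{-\Phi(x)}(2\pi/L)^{d/2}$ for every $x$. Bound (1) justifies the differentiations and integrations by parts below.

**Lemma 6.** Suppose $\|\nabla^2U\|\le L$ and $\nabla^2\Lambda\preceq\rho^{-1}\mathrm{Id}$ on $\mathbb R^d$, as holds for $(L,\rho)$-regular laws. Then
$$\rho\,\mathrm{Id}\preceq\nabla^2I\preceq L\,\mathrm{Id},\qquad|\nabla U-\nabla I|\le L\sqrt{d/\rho}.$$

*Proof.* Under the tilt by $\theta$, integration by parts gives
$$E_\theta\nabla U=\theta,\qquad \operatorname{Cov}_\theta(X,\nabla U)=\mathrm{Id},\qquad \operatorname{Cov}_\theta(\nabla U)=E_\theta\nabla^2U\preceq L\,\mathrm{Id}.$$
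By Cauchy–Schwarz, $\nabla^2\Lambda(\theta)=\operatorname{Cov}_\theta X\succeq L^{-1}\mathrm{Id}$. Legendre duality gives the first claim. Every $x$ equals $E_\theta X$ for $\theta=\nabla I(x)$, so
$$|\nabla U(x)-\theta|\le L\,E_\theta|X-x|\le L\sqrt{d/\rho}.\qquad\square$$

**Proposition 7.**

(a) Let $U=U_0+U_1+U_2$ be smooth with $\|\nabla^2U\|\le L$. Suppose $U_0$ is $\alpha$-strongly convex, $U_1$ is $G$-Lipschitz, and $\sup U_2-\inf U_2\le B$. Then $e^{-U}$ is $(L,\rho)$-regular with
$$\rho=\tfrac\alpha2\exp\big(-B-2G^2/\alpha-4G\sqrt{2/\alpha}\big).$$

(b) Multiply a product of any number of $(L,\rho)$-regular densities by $e^{-W}$, where $W$ is smooth and $\|\nabla^2W\|\le\rho/6$. The normalized result is $(L+\rho/6,\rho/6)$-regular.

(c) For smooth $U$ with bounded Hessian, the following are equivalent: $e^{-U}$ is regular; some convolution power of $e^{-U}$ is strongly log-concave; $\Lambda$ is finite everywhere and has bounded Hessian.

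*Proof.* (a) For $V$ as in the definition, $U_0+V$ is $\alpha'$-strongly convex with $\alpha'=\alpha/2$. By [6, Theorem 1.4], the law proportional to $e^{-U_0-V-U_1}$ is the image of a standard Gaussian under a map with Lipschitz constant $\alpha'^{-1/2}\exp(G^2/2\alpha'+2G/\sqrt{\alpha'})$. Its Poincaré constant is at most the square of this number. Adding $U_2$ costs a factor $e^B$, by the Holley–Stroock principle [2].

(b) Let $\|\nabla^2V-t\,\mathrm{Id}\|\le\rho/6$. The Hessian of $V+W$ is within $\rho/3$ of $t\,\mathrm{Id}$, and integrability follows from (1). Each factor, conditioned on the others, has $C_P\le1/\rho$. By (F1) applied conditionally, the diagonal blocks in Bochner's identity contribute at least $\rho E|\nabla g|^2$. The off-diagonal part of $\nabla^2(V+W)$ has norm at most $2\rho/3$. Hence $C_P\le3/\rho$. This is the criterion of Helffer and Ledoux [17].

(c) The first property implies the second by Theorem 1. The second implies the third by (F3), since the tilts of $S_n$ have covariance $n\nabla^2\Lambda$. The third implies the first by Lemma 6 and part (a), with $U_0=I$ and $U_1=U-I$. $\square$

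For example, let $X=Y+\zeta$, where $|Y|\le R$ and $\zeta$ is an independent standard Gaussian. Then $U-|x|^2/2$ is $R$-Lipschitz and its Hessian has norm at most $R^2$. So $\kappa$ is bounded in terms of $R$ alone.

## 3. Proof of Theorem 1

Given $S_n$, a single summand cannot move on its own. We move one summand and spread the compensation equally over the other $n-1$. The others then act on it through a potential of curvature at most $L/(n-1)$, which is nearly an exponential tilt. These $n$ families of moves form a tight frame, so their Bochner inequalities add up with no loss in $d$.

This idea is combined with three known tools: conditional Bochner inequalities [17, 25], decompositions of the identity in variance estimates [4], and the Ball–Barthe–Naor variational formula for the Hessian of a marginal [3].

Let $X_i$ have density $e^{-U_i}$. Put
$$H(x)=\sum_iU_i(x_i),\qquad A_i=\nabla^2U_i(x_i),\qquad \mathcal E=\Big\{z\in(\mathbb R^d)^n:\sum_iz_i=0\Big\}.$$
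Fix $s$ and write $x_i=z_i+s/n$. Given $S_n=s$, the vector $z$ has a law $\nu_s\propto e^{-H}$ on $\mathcal E$. In this section, expectations and $\mathcal L$ refer to $\nu_s$.

**Lemma 8.** Let $g\in C_c^\infty(\mathcal E)$ and $u\in\mathbb R^d$. Write $\nabla g=(w_1,\dots,w_n)\in\mathcal E$ and $v_i=u+w_i$. Then
$$E\Big(\|\nabla^2g\|_{HS}^2+\sum_iA_i[v_i]\Big)\ge\lambda\,E\sum_i|v_i|^2.$$

*Proof.* Put $\beta=1-1/n$. Define $T_i:\mathbb R^d\to\mathcal E$ by $(T_iy)_j=(\delta_{ij}-1/n)y$. Then
$$T_i^*z=z_i,\qquad\|T_i\|^2=\beta,\qquad\sum_iT_iT_i^*=\mathrm{Id}_{\mathcal E}.$$
Hence, with $Q=\nabla^2g$,
$$\sum_i\|T_i^*QT_i\|_{HS}^2\le\beta\sum_i\|QT_i\|_{HS}^2=\beta\|Q\|_{HS}^2.\tag{2}$$

Condition $\nu_s$ on a coset $z+T_i\mathbb R^d$. In the coordinate $y$, the conditional potential is
$$\Phi(y)=U_i(x_i+\beta y)+\sum_{j\ne i}U_j(x_j-y/n).$$
In the coordinate $\eta=x_i+\beta y$, it equals $U_i(\eta)+V(\eta)$, where
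$$V(\eta)=\sum_{j\ne i}U_j\Big(x_j-\frac{\eta-x_i}{n-1}\Big),\qquad\|\nabla^2V\|\le\frac L{n-1}\le\rho.$$
By regularity with $t=0$, the conditional law of $y$ has $C_P\le1/(\beta^2\rho)$. Also,
$$\nabla^2\Phi\preceq\beta^2A_i+(\beta L/n)\,\mathrm{Id}.$$

Apply (F1) on the coset to $y\mapsto g(z+T_iy)+u\cdot y$. This function has gradient $v_i$ and Hessian $T_i^*QT_i$. Averaging over cosets gives
$$E\big(\|T_i^*QT_i\|_{HS}^2+\beta^2A_i[v_i]\big)\ge(\beta^2\rho-\beta L/n)\,E|v_i|^2.$$
Sum over $i$, use (2), and divide by $\beta$:
$$E\Big(\|Q\|_{HS}^2+\beta\sum_iA_i[v_i]\Big)\ge(\beta\rho-L/n)\,E\sum_i|v_i|^2.$$
Finally add the inequality $n^{-1}\sum_iA_i[v_i]\ge-(L/n)\sum_i|v_i|^2$. The resulting constant is $\rho-(\rho+2L)/n\ge\lambda$. $\square$

**Part (a).** Take $u=0$ in Lemma 8 and use (F1).

**Part (b).** Let $W=-\log f_n$ and $F=\sum_iu\cdot\nabla U_i(x_i)$. Differentiating $f_n(s)\propto\int_{\mathcal E}e^{-H}dz$ twice gives
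$$n^2\,\nabla^2W(s)[u]=E\sum_iA_i[u]-\operatorname{Var}F.$$
This proves the upper bound. Integration by parts gives $E[F\mathcal Lg]=-E\sum_iu^{\mathsf T}A_iw_i$. Expanding the square below and using Bochner's identity, we get
$$n^2\,\nabla^2W(s)[u]+E(F-EF-\mathcal Lg)^2=E\Big(\|\nabla^2g\|_{HS}^2+\sum_iA_i[u+w_i]\Big).$$
By Lemma 8 and $\sum_iw_i=0$, the right side is at least $\lambda n|u|^2$. By (F2), the second term on the left can be made arbitrarily small. This proves the lower bound.

**Part (c).** For smooth Lipschitz $f$, put $\bar f(s)=E[f\mid S_n=s]$. For a unit vector $u$,
$$n\,u\cdot\nabla\bar f=E\sum_iu\cdot\nabla_if-\operatorname{Cov}(f,F).$$
Since $|\nabla F|\le L\sqrt n$, part (a) and Cauchy–Schwarz give
$$|\nabla\bar f(s)|^2\le n^{-1}(1+L/\lambda)^2\,E[|\nabla f|^2\mid S_n=s].$$
By part (b) and (F3), the law of $S_n$ conditioned on $K$ has $C_P\le n/\lambda$. Decompose the variance of $f$ by conditioning on $S_n$. Part (a) bounds the mean conditional variance, and the last display bounds the variance of $\bar f$. $\square$

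## 4. Proof of Theorem 2

We use annealed importance sampling [12, 22], with the proximal sampler [18, 8] as the Markov kernel. Theorem 1 supplies the spectral gap. A drift estimate, uniform in $K$, controls the unbounded weights.

Scale and translate so that $\rho=1$, $L=\kappa$ and $b=0$. Put
$$N=nd,\qquad H(x)=\sum_iU(x_i),\qquad\mathcal K=\Big\{x\in\mathbb R^N:\sum_ix_i\in K\Big\}.$$
Then $p=\int_{\mathcal K}e^{-H}$, where the reference measure is $dx_1\cdots dx_{n-1}$ if $K$ is a point. The point $\mathbf a=(a,\dots,a)$ lies in $\mathcal K$, and $|\mathbf a|\le3\kappa\sqrt N$.

Under an isotropic Gaussian on $\mathbb R^N$, the sum $\sum_ix_i$ is independent of the component in $\mathcal E$. So one Gaussian call suffices to sample such a law conditioned on $\mathcal K$, or to compute its mass on $\mathcal K$.

Set
$$\Gamma=2000\kappa^4N,\qquad h=\frac1{100\kappa N},\qquad\gamma=\Big(1+\frac h{100\kappa^2}\Big)^{-1}.$$
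Let $M$ be the least even integer with $M\ge10^5\kappa^4\Gamma$, and put $\delta=2\kappa/M$. Let $m$ be the least integer with $\gamma^m\le e^{-4\kappa\Gamma}/(20M)$. Then $M=O(\kappa^8N)$ and $m=O(\kappa^8N^2)$.

### 4.1 The algorithm

Define
$$\Phi_0=H(0)+\nabla H(0)\cdot x+\tfrac{3\kappa}2|x|^2,\qquad\Phi_{M/2}=H+\kappa|x|^2,\qquad\Phi_M=H,$$
and interpolate linearly in $k$ on each half. Let $\pi_k\propto e^{-\Phi_k}$ on $\mathcal K$, so that $\pi_M=\pi$. Put $\Delta_k=\Phi_{k-1}-\Phi_k$. Taylor's theorem gives
$$0\le\Delta_k\le\delta|x|^2,\qquad|\nabla\Delta_k|\le2\delta|x|,\qquad\|\nabla^2\Phi_k\|\le3\kappa.\tag{3}$$
Moreover,
$$C_P(\pi_k)\le100\kappa^2.\tag{4}$$
For $k\le M/2$, this follows from (F3), since $\Phi_k$ is $\kappa$-strongly convex. For $k\ge M/2$, $\Phi_k$ is a sum of $(3\kappa,1)$-regular potentials. Since $n\ge18\kappa$, Theorem 1 applies with $\lambda\ge1/2$ and gives $C_P\le2+2(1+6\kappa)^2\le100\kappa^2$.

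The kernel $P_k$ acts as follows. From $x$, draw $y=x+\sqrt h\,\zeta$ with $\zeta$ standard Gaussian. Then draw $x'\in\mathcal K$ with density proportional to
$$\exp\big(-\Phi_k(x')-|x'-y|^2/2h\big).\tag{5}$$
Thus $P_k$ is a conditional expectation operator composed with its adjoint, and it is reversible for $\pi_k$. By (F4) and (4),
$$\|P_kf-\pi_k(f)\|_{L^2(\pi_k)}\le\gamma\,\|f-\pi_k(f)\|_{L^2(\pi_k)}.\tag{6}$$

**Algorithm.** Use Gaussian calls to compute $Z_0=\int_{\mathcal K}e^{-\Phi_0}$ and to draw $\xi_0\sim\pi_0$. For $k=1,\dots,M$, obtain $\xi_k$ from $\xi_{k-1}$ by $m$ transitions of $P_k$. Output
$$Z=Z_0\exp\Big(\sum_{k=1}^M\Delta_k(\xi_{k-1})\Big),\qquad\xi=\xi_M.$$

Let $w_k=d\pi_k/d\pi_{k-1}=e^{\Delta_k}/\pi_{k-1}(e^{\Delta_k})$. Then $Z/p=\prod_kw_k(\xi_{k-1})$. Since $P_k$ preserves $\pi_k$, induction gives
$$E\Big[\varphi(\xi_k)\prod_{j\le k}w_j(\xi_{j-1})\Big]=\pi_k(\varphi).$$
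At $k=M$ this proves both expectation identities in Theorem 2.

### 4.2 Drift

**Lemma 9.** For $0\le c\le1/16$, all $k$, and all $x\in\mathcal K$,
$$P_k^m\big(e^{c|\cdot|^2}\big)(x)\le e^{c|x|^2/2+c\Gamma},\qquad\pi_k\big(e^{c|\cdot|^2}\big)\le e^{c\Gamma}.$$

*Proof.* Put $R(x)=|x-\mathbf a|$ and $G=13\kappa^2\sqrt N$. We first show that
$$\nabla\Phi_k(x)\cdot(x-\mathbf a)\ge R^2-GR\qquad(x\in\mathcal K).\tag{7}$$
It suffices to check $k=0,M/2,M$. Optimality of $a$ gives $\nabla I(a)\cdot\sum_i(x_i-a)\ge0$. This is the only term whose size depends on the rarity, and it has the favourable sign. By Lemma 6,
$$\nabla H(x)\cdot(x-\mathbf a)\ge R^2-\kappa\sqrt N\,R,\qquad\nabla H(0)\cdot(x-\mathbf a)\ge-\kappa(\sqrt N+|\mathbf a|)R.$$
Together with $x\cdot(x-\mathbf a)\ge R^2-|\mathbf a|R$, these give (7).

Fix $y$ and $0\le c\le1/8$. Let $E_c$ denote expectation under the density (5) reweighted by $e^{cR^2}$, and let $\Psi$ be its potential. Integration by parts along rays from $\mathbf a$ gives $E_c[(x'-\mathbf a)\cdot\nabla\Psi]\le N$. Here each ray meets $\mathcal K$ in an interval starting at $\mathbf a$, so the boundary term is nonpositive. By (7),
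$$(x'-\mathbf a)\cdot\nabla\Psi(x')\ge\frac{R(x')^2}4-\frac{G^2}2+\frac{R(x')^2-R(y)^2}{2h}.$$
Therefore
$$\frac d{dc}\log E\big[e^{cR(x')^2}\mid y\big]=E_cR^2\le\frac{R(y)^2+h(2N+G^2)}{1+h/2}.$$
Integrate in $c$. Then average over $y$ using the Gaussian identity
$$Ee^{c'R(y)^2}=(1-2c'h)^{-N/2}\exp\frac{c'R(x)^2}{1-2c'h},\qquad c'=\frac c{1+h/2}.$$
With $q=(1+h/4)^{-1}$, this yields
$$P_ke^{cR^2}\le\exp\big(cqR^2+ch(4N+G^2)\big).$$
Iterating gives $P_k^je^{cR^2}\le\exp(cq^jR^2+c\Gamma')$, where $\Gamma'=5(4N+G^2)\le865\kappa^4N$.

The integral $\pi_k(e^{cR^2})$ is finite, by (1) and $\Phi_k\ge H$. Integrating the last bound against $\pi_k$ and letting $j\to\infty$ gives $\pi_k(e^{cR^2})\le e^{c\Gamma'}$. Both claims now follow from $|x|^2\le2R^2+2|\mathbf a|^2$, $R^2\le2|x|^2+2|\mathbf a|^2$ and $q^m\le\gamma^m\le1/8$. $\square$

### 4.3 Variance

Define $u_0=1$ and $u_k=P_k^m(u_{k-1}w_k)$. Reversibility and induction give
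$$E\Big[\varphi(\xi_k)\prod_{j\le k}w_j(\xi_{j-1})^2\Big]=\pi_k(u_k\varphi).$$
Put $\alpha_k=\pi_k(u_k)$, so that $EZ^2/p^2=\alpha_M$.

By (3), $w_k\le e^{\delta|x|^2}$. Lemma 9 with $c=2\delta$ gives, by induction,
$$u_k\le e^{\delta|x|^2+2k\delta\Gamma}\le e^{\delta|x|^2+4\kappa\Gamma}.$$
Hence $\|u_{k-1}w_k\|_{L^2(\pi_k)}\le2e^{4\kappa\Gamma}$, again by Lemma 9. By (6) and the choice of $m$,
$$\|u_k-\alpha_k\|_{L^2(\pi_k)}\le\frac1{10M}.$$

Next use (3), (4), the bound $|x|^2\le2\Gamma e^{|x|^2/2\Gamma}$, and Lemma 9 with $c=1/\Gamma$:
$$\operatorname{Var}_{\pi_{k-1}}w_k\le400\kappa^2\delta^2\,\pi_{k-1}\big(|x|^2e^{2\delta|x|^2}\big)\le800e\,\kappa^2\delta^2\Gamma\le\frac1{10M}.$$
Also $\|w_k^2\|_{L^2(\pi_{k-1})}\le e^{2\delta\Gamma}\le2$. Cauchy–Schwarz now gives
$$\alpha_k=\pi_{k-1}(u_{k-1}w_k^2)\le\Big(1+\frac1{10M}\Big)\alpha_{k-1}+\frac1{5M}.$$
Thus $\alpha_M\le1.2\,e^{0.1}<2$, and $\operatorname{Var}Z\le p^2$.

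### 4.4 Cost

We sample (5) exactly by rejection. For the proposal, replace $\Phi_k(x')$ in (5) by its lower bound
$$\ell(x')=\Phi_k(x)+\nabla\Phi_k(x)\cdot(x'-x)-\tfrac{3\kappa}2|x'-x|^2.$$
The proposal is an isotropic Gaussian conditioned on $\mathcal K$. Accept with probability $e^{\ell(x')-\Phi_k(x')}$. Each trial is one step. With $x'$ distributed as in (5), the expected number of trials is
$$\tau(x,y)=E\big[e^{\Phi_k(x')-\ell(x')}\mid x,y\big]\le E\big[e^{3\kappa|x'-x|^2}\mid x,y\big].$$

If $x\sim\pi_k$, then both $x-y$ and $x'-y$ have law $N(0,h\,\mathrm{Id})$. Jensen's inequality and Cauchy–Schwarz give
$$E\tau^2\le Ee^{24\kappa h|\zeta|^2}=(1-0.48/N)^{-N/2}\le2.$$
So a transition takes $O(1)$ expected steps whenever the law of $x$ has a density of $L^2(\pi_k)$ norm at most 3.

Let $v_k$ be the density of the law of $\xi_k$ with respect to $\pi_k$. Then $v_0=1$ and $v_k=P_k^m(v_{k-1}/w_k)$. We have $1/w_k\le\pi_{k-1}(e^{\Delta_k})\le2$. If $\|v_{k-1}\|_{L^2(\pi_{k-1})}\le2$, then
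$$\|v_{k-1}/w_k\|_{L^2(\pi_k)}^2=\pi_{k-1}(v_{k-1}^2/w_k)\le8.$$
All densities during stage $k$ then have norm at most 3, and $\|v_k\|_{L^2(\pi_k)}\le1+3\gamma^m\le2$. By induction, the expected total cost is $O(Mm)=O(\kappa^{16}N^3)$ steps.

Finally, by (6), a further $j$ transitions of $P_M$ bring the total variation distance to $\pi$ below $2\gamma^j$. $\square$

### 4.5 Proof of Corollary 3

(a) Iterate $b\leftarrow\operatorname{Proj}_{K/n}(b-\nabla U(b)/L)$, allowing a projection error of $\sqrt{d/\rho}$. With $\nabla I$ in place of $\nabla U$, the exact map fixes $a$ and is a $(1-1/\kappa)$-contraction. By Lemma 6,
$$|b_{\rm new}-a|\le(1-1/\kappa)|b-a|+2\sqrt{d/\rho}.$$
Strong convexity and Chernoff's bound give $\rho|EX_1-a|^2/2\le I(a)\le n^{-1}\log(1/p)$. The claim follows.

(b) Run the iteration in (a) from $z/n$, computing projections by the ellipsoid method [10]. Average $O(\varepsilon^{-2})$ copies of $Z$, and abort after 100 times the bound on their expected cost.

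By Lemma 9 and the $L^2$ bounds in §4.4, with high probability all the Gaussian means, variances and inverse variances used are polynomially bounded in $n,d,1/\varepsilon,R$ and $|\nabla U(0)|$. A Gaussian restricted to $K$ is log-concave. By [20], it can therefore be sampled to inverse-polynomial total variation error, and integrated to relative error $\varepsilon/3$, within the stated time. Couple the approximate calls with exact ones and apply Chebyshev's inequality.

(c) We use the Karp–Luby device [13]. Let $(Z_j,\xi^j)$ be independent outputs for the sets $K_j$. Let $c(\xi)$ count the sets that contain $\sum_i\xi_i$. By Theorem 2, $\sum_jZ_j/c(\xi^j)$ is unbiased for the probability $p$ of the union. Its variance is at most $\sum_jEZ_j^2\le2Jp^2$. Average $J$ copies. $\square$

## 5. Proof of Theorem 4

### 5.1 Failure of log-concavity

Conditioning $n$ standard Gaussian vectors to sum to zero shrinks each by the factor $\sqrt{1-1/n}$. We hide a double well on the sphere of that smaller radius.

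Let $c>0$ be a small absolute constant, and let $D\ge n$ be large in terms of $n$. Put
$$R=\sqrt D/n,\qquad r=\sqrt{D(1-1/n)}\le\sqrt D-R/2.$$
Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $[-1/4,1/4]$, with $\chi(0)=1$. For $(x_0,y)\in\mathbb R\times\mathbb R^D$, write $x_0=\sqrt n\,Ru$ and define
$$U=\frac{|y|^2}2+\frac{c\,x_0^2}{2n}+\Pi+\text{const},\qquad\Pi=cR^2e^{-u^2}\chi\Big(\frac{|y|-r}R\Big).$$
The function $\Pi$ vanishes off the shell $\Omega=\{\,||y|-r|\le R/4\}$, and $|y|\ge\sqrt D/2$ on $\Omega$. Its second derivatives are $O(c/n)$ in $x_0$, $O(c)$ in the radial direction, $O(c/\sqrt n)$ in the mixed entry, and $O(c/n)$ in each tangential direction. Thus, for an absolute constant $C_0$,
$$\pm\nabla^2\Pi\preceq C_0c\operatorname{diag}(1/n,\mathrm{Id}),\qquad\Delta_y\Pi\le C_0cD/n.\tag{8}$$

**Claim 1. This law is $(2,\rho)$-regular with $\rho=c/(4n)$.**

The Hessian bound follows from (8). Let $\Phi=U+V$, with $V$ and $t$ as in the definition. Then $e^{-\Phi}$ is integrable, since $\Pi\ge0$ and $\rho<c/n$. We have
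$$\nabla^2\Phi\succeq\operatorname{diag}\big(3\rho+t-C_0c/n,\ \tfrac12\mathrm{Id}\big),\qquad\nabla^2\Phi\succeq(3\rho-1_\Omega)\,\mathrm{Id}.\tag{9}$$
If $t\ge C_0c/n$, the first bound and (F3) give $C_P\le1/\rho$.

Suppose $t<C_0c/n$. Given $x_0$, the law of $y$ is $\frac12$-strongly log-concave, and $\Delta_y\Phi\le D(1+C_1c/n)$ for an absolute constant $C_1$. Under this conditional law, integration by parts gives
$$D^2=\big(E\,y\cdot\nabla_y\Phi\big)^2\le E|y|^2\;E|\nabla_y\Phi|^2=E|y|^2\;E\Delta_y\Phi.$$
Also $\operatorname{Var}|y|\le2$. For small $c$ and large $D$, it follows that $E|y|\ge\sqrt D-R/8$. Since $|y|\le\sqrt D-R/4$ on $\Omega$, (F3) gives
$$P(\Omega\mid x_0)\le e^{-B},\qquad B=R^2/256.$$

Apply the entropy inequality $E[f^2\psi]\le\operatorname{Ent}f^2+Ef^2\log Ee^\psi$ conditionally on $x_0$, with $\psi=B1_\Omega$. Using (F3) and averaging over $x_0$, we obtain
$$B\,E[1_\Omega f^2]\le4E|\nabla f|^2+Ef^2.$$
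Use this for each partial derivative of a function $g\in C_c^\infty$. With the second bound in (9), Bochner's identity gives
$$E(\mathcal Lg)^2\ge(1-4/B)\,E\|\nabla^2g\|_{HS}^2+(3\rho-1/B)\,E|\nabla g|^2\ge\rho\,E|\nabla g|^2$$
for large $D$. By (F1), Claim 1 holds. In particular, $\kappa=8n/c$.

**Claim 2. For large $D$, $f_n$ is not log-concave.**

Let $Y_1,\dots,Y_n$ be standard Gaussians in $\mathbb R^D$ conditioned to sum to zero. Put $T=\big(\sum_i(|Y_i|-r)^2\big)^{1/2}$. This is a 1-Lipschitz function of a standard Gaussian on a subspace, and
$$ET^2\le n\,E(|Y_1|^2-r^2)^2/r^2\le2n.$$
By (F3), $Ee^{T^2/8}\le C(n)$, uniformly in $D$.

Since $\chi$ is smooth and maximal at $0$, we have $1-\chi(z)=O(z^2)$. So, for small $c$,
$$0\le cR^2e^{-u^2}-\Pi\le(|y|-r)^2/8.$$
Put $w(u)=u^2/2+e^{-u^2}$. Integrating out the $y$ variables gives
$$f_n(\sqrt n\,Rv,\,0)=C_D\,\vartheta(v)\int_{\sum u_i=v}e^{-cR^2\sum_iw(u_i)},\qquad1\le\vartheta(v)\le C(n),$$
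where $C_D$ does not depend on $v$. By Laplace's method, as $D\to\infty$,
$$-\frac1{cR^2}\log\frac{f_n(\sqrt n\,Rv,0)}{C_D}\longrightarrow w_n(v):=\min_{\sum u_i=v}\sum_iw(u_i).$$

The function $w$ has exactly two minimizers, $\pm u_*$, with $u_*=\sqrt{\log2}$. Hence $w_n$ attains its minimum at $nu_*$ and at $(n-2)u_*$, but not at their midpoint. So $w_n$ is not convex. This proves Claim 2 and part (a).

### 5.2 Failure of log-concavity implies hardness

Let $g$ be the non-log-concave density $f_n$ from part (a), on $\mathbb R^l$. Since $g$ is smooth and positive, there are $z,e\in\mathbb R^l$ such that $y\mapsto\log g(z+ye)$ is strictly convex on $[-1,1]$. Put
$$\phi(y)=\log g(z+ye)+\log g(z-ye),\qquad\sigma=\phi(1)-\phi(0)>0.$$

For large $k$, take the product of $2k^3$ copies of the summand law, so that $d=2k^3l$. By Proposition 7(b), its condition number is $O(n)$. Its $n$-fold sum has density $g^{\otimes2k^3}$.

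Let $\mathcal J:\mathbb R^k\to\mathbb R^d$ be the affine map that lists, for each $j$, $k^2$ copies of $z+y_je$ and $k^2$ copies of $z-y_je$. For a convex body $Q\subset[-1,1]^k$, put $K(Q)=\mathcal J(Q)+B^\perp$. Here $B^\perp$ is the ball of radius $1/d$ orthogonal to the affine image of $\mathcal J$. The log-density has gradient $O_n(\sqrt d)$ on $K(Q)$. Hence, uniformly in $Q$,
$$P(S_n\in K(Q))=(1+o(1))\,C_k\int_Q\exp\Big(k^2\sum_j\phi(y_j)\Big)dy.$$

Define
$$Q_0=\{y\in[-1,1]^k:\ v\cdot y\le k-1\text{ for all }v\in\{\pm1\}^k\},$$
and obtain $Q_v$ by deleting the constraint indexed by $v$. All the bodies $K(Q_0)$ and $K(Q_v)$ contain $B(\mathcal J(0),1/d)$ and lie in a ball of radius $O_n(\sqrt d)$.

Convexity gives $\phi(y)\le\phi(0)+\sigma|y|$, so $\sum_j\phi(y_j)\le k\phi(1)-\sigma$ on $Q_0$. On the other hand, $Q_v$ contains a cube of side $c'/k$ at the vertex $v$ on which $\sum_j\phi(y_j)\ge k\phi(1)-\sigma/2$. Here $c'>0$ depends only on $\phi$. Therefore
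$$\frac{P(S_n\in K(Q_v))}{P(S_n\in K(Q_0))}\ge(1-o(1))\,e^{k^2\sigma/2}\Big(\frac{c'}{2k}\Big)^k\longrightarrow\infty.$$

A correct algorithm must thus distinguish $K(Q_0)$ from each $K(Q_v)$. When run on $K(Q_0)$, it must query a point of $K(Q_v)\setminus K(Q_0)$ with probability at least $1/3$. These $2^k$ sets are disjoint, so the expected number of queries is at least $2^k/3$. $\square$

## 6. Proof of Theorem 5

As in [9], we estimate a Fourier integral by sampling. We add a Gaussian control variate, and we let the contour depend on a point sampled from the set.

*Fourier bound.* Let $\varphi_\vartheta$ be the characteristic function of $X_1$ under the tilt $\vartheta$. Since $\varphi_0$ is Lipschitz, the integrability assumption gives $|t|^\alpha|\varphi_0(t)|^{\gamma+d}=O(1)$. So $\varphi_0$ decays like a power of $|t|$. For small $\epsilon>0$, apply the three-lines theorem to
$$z\mapsto e^{z^2}Ee^{((1+\epsilon)z\vartheta+it)\cdot X_1},\qquad0\le\operatorname{Re}z\le1,$$
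at $z=1/(1+\epsilon)$. This gives power decay of $\varphi_\vartheta$, uniformly for $\vartheta$ near $\theta$. In particular, the tilted laws are nondegenerate and nonlattice. By compactness, for each $\delta>0$ we have $|\varphi_\vartheta(t)|\le q<1$ for $|t|\ge\delta$ and $\vartheta$ near $\theta$.

Choose coordinates with $\nabla^2\Lambda(\theta)=\mathrm{Id}$. Under the tilt $\theta$, let $(S_n-na)/\sqrt n$ have density $h_n$ and moment generating function $M_n$. Put $D_n(z)=M_n(z)-e^{z\cdot z/2}$. Let $g$ be the probability density proportional to $(1+|t|)^{-d-1}$. Then
$$|D_n(\tau+it)|\le Cn^{-1/2}g(t)\qquad(|\tau|\le1,\ t\in\mathbb R^d).\tag{10}$$
Indeed, for $|t|\le\delta\sqrt n$ with $\delta$ small, Taylor's theorem gives the bound $Cn^{-1/2}(1+|t|)^3e^{-|t|^2/4}$. For larger $|t|$,
$$|M_n(\tau+it)|\le C|\varphi_{\theta+\tau/\sqrt n}(t/\sqrt n)|^n\le Cq^n(|t|/\sqrt n)^{-d-1},$$
and the Gaussian term also satisfies the bound in (10).

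*The estimator.* Let $\omega$ be the measure $e^{-\sqrt n\,\theta\cdot y}dy$ on $B=\sqrt n(A-a)$. Then
$$P(S_n\in nA)=e^{-nI(a)}\int h_n\,d\omega.$$
For integers $j\ge1$, put $G_j=\int e^{-|y|^2/2j^2}d\omega$. Each $G_j$ is given by one Gaussian call. Since $B/j\subset B$ and $\theta\cdot y\ge0$ on $B$, scaling gives $G_j\le j^dG_1$. Also put
$$\psi(y)=\sum_{j\ge1}2^{-j}e^{-|y|^2/2j^2}.$$
The term $j=\lfloor|y|\rfloor+1$ shows that $\psi(y)\ge ce^{-|y|}$.

Draw $J$ with $P(J=j)=2^{-j}$. Then draw $Y$ from $e^{-|y|^2/2J^2}\omega(dy)/G_J$, and independently draw $T\sim g$. Output
$$Z=e^{-nI(a)}\left[\frac{G_1}{(2\pi)^{d/2}}+\frac{G_J\,e^{-|Y|}\operatorname{Re}\big(e^{-iT\cdot Y}D_n(Y/|Y|+iT)\big)}{(2\pi)^d\,\psi(Y)\,g(T)}\right].$$

Fourier inversion gives
$$h_n(y)-(2\pi)^{-d/2}e^{-|y|^2/2}=(2\pi)^{-d}\int e^{-(\tau+it)\cdot y}D_n(\tau+it)\,dt.$$
Also $E[G_JF(Y)/\psi(Y)]=\int F\,d\omega$ for every $\omega$-integrable $F$. Taking $\tau=y/|y|$ shows that $Z$ is unbiased.

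By (10), the second term in the bracket is at most $Cn^{-1/2}J^dG_1$ in absolute value. Since $EJ^{2d}<\infty$, the relative variance is $O(1/n)$. $\square$
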